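\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic Incompleteness and Heat Loss]{Stochastically Incomplete Graphs and the Heat Lost from Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 39A12; Secondary 60J27, 05C63}
\keywords{Stochastic incompleteness, heat kernel, spherically symmetric graphs}

\begin{abstract}
We give a short proof of Wojciechowski's criterion for the stochastic incompleteness of spherically symmetric graphs. Summing the heat equation over balls yields one identity, and both implications are read off from it. The proof starts from the definition and needs neither $\lambda$-harmonic functions nor a maximum principle.
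\end{abstract}

\maketitle

\section{Introduction}

A unit of heat placed at a vertex of an infinite graph may partly disappear to infinity in finite time. The graph is then called \emph{stochastically incomplete}. For spherically symmetric graphs, R.K. Wojciechowski \cite[Theorem 4.8]{Woj11} showed that this happens exactly when the ratios
\[ \frac{\text{number of vertices in the ball of radius } r}{\text{number of edges leaving that ball}} \]
have a finite sum. This parallels the test for model manifolds \cite[Corollary 6.8]{Gri99}, and it led him to incomplete graphs whose volume grows only polynomially. On a weighted half-line the same series gives the classical explosion test for birth and death processes, see \cite{ReuLed53, Reu57}.

The proof in \cite{Woj11} first replaces stochastic incompleteness by an equivalent property, the existence of a bounded positive solution of $(\Delta+\lambda)v=0$ with $\lambda>0$, and then studies a recursion for the spherical averages of $v$. M. Keller, D. Lenz and Wojciechowski extended the result to weighted graphs \cite[Theorem 5]{KLW13}, \cite[Theorem 9.25]{KLW21}. X. Huang gave a second proof, based on his weak Omori--Yau maximum principle for graphs \cite[Theorem 5.10]{Hua11}. M. Bonnefont and S. Gol\'enia reduced the question to a half-line by a probabilistic argument \cite[Theorem 11.1]{BonGol15}, and Q. Gu, L. Hao, Huang and Y. Sun recently treated half-lines by means of resolvents on finite sets \cite{GHHS26}.

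In this article we work with the heat kernel itself. If each term of the series is multiplied by the amount of heat missing from the corresponding ball at time $t$, then the series sums to the integral of the total heat over $[0,t]$. This is identity (\ref{identity}) below. The obvious lower and upper bounds on the missing heat give the two halves of the criterion.

The argument has two sources. Its plan is that of W. Feller's proof of the explosion test for pure birth processes \cite[Chapter XVII, Section 4]{Fel68}, in which the forward equations are summed over an initial segment and integrated over a finite time. The exchange of summation which lets us deal with inward jumps is the one used by A. Adriani and A.G. Setti \cite[Section 3.1]{AdrSet23} to compute the $\ell^1$ norm of the Green function, following \cite{BPS13}. Their computation corresponds to $t=\infty$, and they quote Wojciechowski's theorem in order to relate it to stochastic completeness. Our observation is that, with $t$ kept finite, the computation proves that theorem.

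\section{Stochastic Incompleteness}

Throughout, $G$ is an infinite, connected, locally finite graph without loops or multiple edges. We write $x\sim y$ for adjacent vertices and let
\[ \Delta f(x)=\sum_{y\sim x}\big(f(x)-f(y)\big). \]
The \emph{heat kernel} $p_t(x,y)$ is the kernel of $e^{-t\Delta}$ on the square summable functions. We take for granted only the following basic properties, which come with its construction on any such graph \cite{Web10, KelLen12}.
\begin{enumerate}
\item[(P1)] The function $t\mapsto p_t(x,y)$ is continuously differentiable on $[0,\infty)$, with $\partial_t p_t(x,\cdot)=-\Delta p_t(x,\cdot)$ and $p_0(x,\cdot)=\delta_x$, the indicator function of $\{x\}$.
\item[(P2)] We have $p_t(x,y)\geq 0$, and the \emph{total heat} $H(t,x)=\sum_y p_t(x,y)$ is at most $1$.
\item[(P3)] We have $p_{t+s}(x,z)=\sum_y p_t(x,y)p_s(y,z)$, and $p_t(x,y)>0$ for $t>0$.
\end{enumerate}

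\begin{defn}
The graph $G$ is \emph{stochastically complete} if $H(t,x)=1$ for all $t>0$ and all vertices $x$, and \emph{stochastically incomplete} otherwise.
\end{defn}

\begin{rem}\label{someall}
On an incomplete graph, $H(t,x)<1$ for \emph{all} $t>0$ and all $x$. This standard fact is built into the definition in \cite{Woj11}. We recall its proof, which is our only use of (P3). By (P3),
\[ H(t+s,x)=\sum_y p_t(x,y)H(s,y), \]
so $H$ is non-increasing in time. If $H(2s,x)=1$ for one $s>0$ and one $x$, then the positivity of $p_s$ forces $H(s,\cdot)\equiv 1$. The same formula now shows that $H$ has period $s$ in time. Being monotone, it is equal to its initial value $1$.
\end{rem}

\section{Spherically Symmetric Graphs}

Fix a vertex $x_0$. Let $S_r$ and $B_r$ be the sets of vertices at graph distance exactly $r$ and at most $r$ from $x_0$, and let $S(r)$ and $V(r)$ be their cardinalities. All of these sets are finite and non-empty. As in \cite{Woj11}, we call $G$ \emph{spherically symmetric} if there are numbers $k_\pm(r)$ such that every vertex of $S_r$ has $k_+(r)$ neighbors in $S_{r+1}$ and $k_-(r)$ neighbors in $S_{r-1}$. Edges within a sphere are arbitrary. Counting the edges between $S_r$ and $S_{r+1}$ from either side gives
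\begin{equation}\label{count}
k_+(r)S(r)=k_-(r+1)S(r+1)>0.
\end{equation}

\begin{thm}[Wojciechowski]\label{main}
A spherically symmetric graph is stochastically incomplete if and only if
\[ T:=\sum_{r=0}^\infty \frac{V(r)}{k_+(r)S(r)}<\infty. \]
\end{thm}

\begin{proof}
Write $H(t)=H(t,x_0)$. By Remark \ref{someall}, it is enough to show that $T<\infty$ if and only if $H(t)<1$ for some $t$. Fix $t>0$ and put
\[ u(y)=\int_0^t p_s(x_0,y)\,ds, \qquad L(r)=1-\sum_{y\in B_r}p_t(x_0,y). \]
Thus $L(r)$ is the heat missing from $B_r$ at time $t$, and (P2) gives
\begin{equation}\label{bounds}
0\leq 1-H(t)\leq L(r)\leq 1.
\end{equation}
Let $g(r)$ be the mean value of $u$ on $S_r$.

By (P1), $\delta_{x_0}-p_t(x_0,\cdot)=\Delta u$. Sum this over $B_r$. An edge with both ends in $B_r$ contributes two opposite terms to the right-hand side, so only the edges from $S_r$ to $S_{r+1}$ remain. Using (\ref{count}), we get
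\begin{equation}\label{flux}
\begin{split}
L(r)&=k_+(r)\sum_{y\in S_r}u(y)-k_-(r+1)\sum_{z\in S_{r+1}}u(z)\\
&=k_+(r)S(r)\big(g(r)-g(r+1)\big).
\end{split}
\end{equation}
Since $\sum_i S(i)g(i)=\sum_y u(y)=\int_0^t H(s)\,ds\leq t$, we have $g(i)\to 0$. Hence $g(i)$ is the sum of the differences $g(r)-g(r+1)$ over $r\geq i$. Inserting (\ref{flux}) and exchanging two sums of non-negative terms, we obtain
\begin{equation}\label{identity}
\int_0^t H(s)\,ds=\sum_{i=0}^\infty S(i)\sum_{r=i}^\infty\frac{L(r)}{k_+(r)S(r)}
=\sum_{r=0}^\infty \frac{V(r)}{k_+(r)S(r)}\,L(r).
\end{equation}

Now apply (\ref{bounds}) to (\ref{identity}). If $H(t)<1$ for some $t$, then $t\geq \big(1-H(t)\big)T$, so $T<\infty$. If $H\equiv 1$, then $t\leq T$ for every $t$, so $T=\infty$.
\end{proof}

\begin{rem}\label{lifetime}
When $T<\infty$, the last step of the proof gives
\[ \big(1-H(t)\big)T\leq\int_0^t H(s)\,ds\leq T \qquad\text{for all } t>0. \]
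As $H$ is non-increasing and at most $1$, it follows that $1-t/T\leq H(t)\leq T/t$. Letting $t\to\infty$, we find that $\int_0^\infty H(s)\,ds=T$. So $T$ is the expected lifetime of the diffusion started at $x_0$, in agreement with \cite[Section 3.1]{AdrSet23}.
\end{rem}

\begin{ex}
The graph of polynomial growth in \cite{Woj11} has $S(r)=(r+1)^3$ and contains all possible edges between consecutive spheres. Here $k_+(r)=(r+2)^3$ and $V(r)=(r+1)^2(r+2)^2/4$, so that
\[ T=\sum_{r=0}^\infty\frac{1}{4(r+1)(r+2)}=\frac14. \]
The graph is therefore stochastically incomplete, and the diffusion started at $x_0$ has expected lifetime exactly $1/4$.
\end{ex}

\section{Concluding Remarks}

\subsection{Comparison with Earlier Proofs}
The proof in \cite{Woj11} has four ingredients: the theorem equating incompleteness with the existence of bounded positive solutions of $(\Delta+\lambda)v=0$, the fact that spherical averages of solutions are again solutions, an induction for the increments of these averages, and an estimate by an infinite product. The proof in \cite{Hua11} is short once the weak Omori--Yau principle and Khas'minskii's criterion are available, but both are deduced there from the same equivalence theorem. The reduction in \cite{BonGol15} needs the associated Markov process and leaves the test on the half-line to be supplied.

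The proof above uses none of these tools. It does not even require the heat kernel to be constant on spheres, since symmetry enters only through the edge count in (\ref{flux}). Moreover, the two implications need no separate arguments, as they are the two inequalities $L(r)\geq 1-H(t)$ and $L(r)\leq 1$.

\subsection{Weighted Graphs}
The same computation applies to an infinite, connected, locally finite graph with symmetric edge weights $b(x,y)>0$, vertex weights $m(x)>0$ and Laplacian
\[ \Delta f(x)=\frac{1}{m(x)}\sum_{y\sim x}b(x,y)\big(f(x)-f(y)\big). \]
Spherical symmetry now means that $m(x)^{-1}\sum_{y\in S_{r\pm1},\,y\sim x}b(x,y)$ has the same value $k_\pm(r)$ for all $x\in S_r$. All sums and means over vertices are taken with respect to $m$. In particular, $S(r)=m(S_r)$, $V(r)=m(B_r)$ and $p_0(x_0,\cdot)=\delta_{x_0}/m(x_0)$. Then (\ref{count}), (\ref{bounds}) and (\ref{flux}) hold as before.

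The only step which needs attention is $g(i)\to0$, because $S(i)$ may now be small. To avoid it, recall that the minimal heat kernel is the increasing limit of the Dirichlet heat kernels $p^n_t$, which are non-negative, satisfy (P1) on $B_n$ and vanish outside $B_n$ \cite{KelLen12, KLW13}. Define $H_n$, $L_n$ and $g_n$ from $p^n_t$. Then (\ref{flux}) holds for $r\leq n$ and $g_n(n+1)=0$, so (\ref{identity}) becomes
\[ \int_0^t H_n(s)\,ds=\sum_{r=0}^n\frac{V(r)}{k_+(r)S(r)}\,L_n(r), \qquad 1-H(t)\leq L_n(r)\leq 1. \]
The left-hand side increases to $\int_0^t H(s)\,ds$ as $n\to\infty$, and the proof ends as before. This gives \cite[Theorem 5]{KLW13} in the absence of a killing term. It includes the weighted half-line considered in \cite{Woj11}, for which $m\equiv1$ and $T=\sum_{r}(r+1)/b(r,r+1)$.

\end{document}
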